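\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tr}{\operatorname{tr}}

\title{Interlacing of Van Vleck zeros by the min--max principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\hrule

\begin{abstract}
\noindent Bourget, McMillen and Vargas proved that, for the generalized Lam\'e equation with three real singular points, the Van Vleck zeros of orders $k$ and $k+1$ strictly interlace. We derive this theorem from one integration by parts and the min--max principle for Hermitian matrices. The proof uses no information about the zeros of the Stieltjes polynomials, and it shows along the way that the Van Vleck zeros are real, distinct, and lie between the outer singular points. The same method gives an elementary proof that the spectral polynomials are not orthogonal.

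\vskip 10pt \hrule \vskip 10pt
\end{abstract}

\section{Introduction}

Fix real numbers $\alpha_1<\alpha_2<\alpha_3$ and $\rho_1,\rho_2,\rho_3>0$, and put
\[
A(x)=\prod_{j=1}^3(x-\alpha_j),\qquad B(x)=A(x)\sum_{j=1}^3\frac{2\rho_j}{x-\alpha_j}.
\]
The \textit{generalized Lam\'e equation} with these data is
\begin{equation}
A(x)\phi''+B(x)\phi'=\mu(x-\nu)\phi .
\label{lame}
\end{equation}
Let $k\geq1$. A complex number $\nu$ is a \textit{Van Vleck zero of order $k$} if, for some $\mu$, equation \eqref{lame} is solved by a polynomial of degree $k$. Such a solution is a \textit{Stieltjes polynomial}. By the classical work of Stieltjes \cite{St} and Van Vleck \cite{VV}, there are $k+1$ Van Vleck zeros of order $k$, all in $(\alpha_1,\alpha_3)$. We number them from left to right as $\nu_1^{(k)},\dots,\nu_{k+1}^{(k)}$.

The main theorem of Bourget, McMillen and Vargas \cite[Theorem 2.1]{BMV} compares two consecutive orders:
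\begin{equation}
\alpha_1<\nu_i^{(k+1)}<\nu_i^{(k)}<\nu_{i+1}^{(k+1)}<\alpha_3,\qquad i=1,\dots,k+1.
\label{interlace}
\end{equation}
Their proof first excludes a common zero of the two orders, by a Sturm comparison with several cases that draws on results of Stieltjes, Szeg\H{o}, Van Vleck and Shah. It then verifies \eqref{interlace} near a degenerate configuration by perturbation theory, and concludes by continuity in the parameters. Br\"and\'en \cite[Corollary 4.8]{Br} found a second proof, valid for a much larger class of operators. It rests on the theory of operators that preserve real-rootedness, a fixed point construction of the Stieltjes polynomials, and interlacing theorems for their zeros.

In \S2 we give a direct proof of \eqref{interlace} that needs none of these results. The Van Vleck zeros of order $k$ are the eigenvalues of an operator on the polynomials of degree at most $k$. These operators are all self-adjoint for one inner product, independent of $k$. When $k$ increases, the space grows and the quadratic form decreases, and both changes lower the $i$th eigenvalue. This is half of \eqref{interlace}, and the reflection $x\mapsto-x$ gives the other half.

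The ingredients are known. The operator is the tridiagonal matrix of \cite{BMV}, and it appears in the form used here in \cite{Sh}, together with the degree argument of Lemma \ref{operator}(a). The integrating factor is classical and is also used in \cite{BMV}. The resulting orthogonality of Stieltjes polynomials of equal degree is a standard fact about Heun's equation \cite{Ro}; see \cite{GVZ} for the related expansion in Jacobi polynomials. Treating the two intervals between the singular points as separate self-adjoint problems goes back to Klein and is basic to multiparameter spectral theory \cite{Vo}. What we add is the min--max comparison of different degrees, which we have not found in the literature.

The other result of \cite{BMV} is that the \textit{spectral polynomials}
\begin{equation}
p_{k+1}(x)=\prod_{i=1}^{k+1}\bigl(x-\nu_i^{(k)}\bigr),\qquad k\geq1,
\label{spectral}
\end{equation}
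are not orthogonal. In \S3 we reprove this without the asymptotic zero distributions of \cite{BS,Ne} on which the original argument depends. Section 4 contains two remarks.

\section{Interlacing follows from the min--max principle}

The only result we quote in this section is the Courant--Fischer theorem \cite[\S4.2]{HJ}. Let $T$ be a self-adjoint operator on an $n$-dimensional inner product space, with eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ and Rayleigh quotient $R(f)=\langle Tf,f\rangle/\langle f,f\rangle$. Then
\begin{equation}
\lambda_i=\min_{\dim U=i}\ \max_{0\neq f\in U}R(f).
\label{minmax}
\end{equation}
Expansion in an orthonormal eigenbasis also shows that $R(f)\leq\lambda_i$ on the span of the first $i$ basis vectors, with equality only if $f$ is an eigenvector.

Let $\cP_k$ be the space of complex polynomials of degree at most $k$, and let $Lf=Af''+Bf'$. Then
\begin{equation}
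Lx^m=\mu_mx^{m+1}+\text{lower terms},\qquad \mu_m=m\bigl(m-1+2(\rho_1+\rho_2+\rho_3)\bigr),
\label{mu}
\end{equation}
and $0=\mu_0<\mu_1<\mu_2<\cdots$. For $k\geq1$ define
\[
T_kf=xf-\frac{1}{\mu_k}Lf .
\]
On $(\alpha_1,\alpha_2)$, where $A>0$, put
\[
J(x)=\prod_{j=1}^3|x-\alpha_j|^{2\rho_j},\qquad w=\frac JA,\qquad
\langle f,g\rangle=\int_{\alpha_1}^{\alpha_2}f\,\bar g\,w\,dx .
\]
The weight $w$ is positive, and it is integrable because $\rho_1,\rho_2>0$. So this is an inner product on polynomials.

\begin{lemma}\label{operator}
Let $k\geq1$.
\begin{enumerate}
\item[(a)] $T_k$ maps $\cP_k$ into itself. Its eigenvectors in $\cP_k$ have degree exactly $k$, and its eigenvalues are the Van Vleck zeros of order $k$.
\item[(b)] $T_k$ is self-adjoint on $\cP_k$, with Rayleigh quotient
\begin{equation}
R_k(f)=\frac{1}{\langle f,f\rangle}\left(\int_{\alpha_1}^{\alpha_2}x\,|f|^2w\,dx+\frac1{\mu_k}\int_{\alpha_1}^{\alpha_2}J\,|f'|^2\,dx\right).
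\label{rayleigh}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $f$ is monic of degree $m\leq k$, then \eqref{mu} gives $T_kf=(1-\mu_m/\mu_k)x^{m+1}+\text{lower terms}$. The coefficient vanishes exactly when $m=k$, which proves the first two claims. By \eqref{mu} again, a solution of \eqref{lame} of degree $k$ forces $\mu=\mu_k$, and then \eqref{lame} reads $T_k\phi=\nu\phi$.

(b) Since $J'=JB/A$, we have $wLf=(Jf')'$. Since $J(\alpha_1)=J(\alpha_2)=0$, integration by parts gives
\[
\langle T_kf,g\rangle=\int_{\alpha_1}^{\alpha_2}x\,f\,\bar g\,w\,dx+\frac1{\mu_k}\int_{\alpha_1}^{\alpha_2}J\,f'\,\bar g'\,dx ,
\]
which is a Hermitian form in $f$ and $g$.
\end{proof}

\begin{theo}\label{main}
For every $k\geq1$ there are exactly $k+1$ Van Vleck zeros of order $k$. They are real, and
\[
\alpha_1<\nu_1^{(k+1)}<\nu_1^{(k)}<\nu_2^{(k+1)}<\nu_2^{(k)}<\cdots<\nu_{k+1}^{(k)}<\nu_{k+2}^{(k+1)}<\alpha_3 .
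\]
\end{theo}

\begin{proof}
By Lemma \ref{operator}, the Van Vleck zeros of order $k$ are the eigenvalues $\nu_1^{(k)}\leq\dots\leq\nu_{k+1}^{(k)}$ of the self-adjoint operator $T_k$, listed for now with multiplicity. Fix $i\leq k+1$, and let $U\subset\cP_k$ be spanned by the first $i$ vectors of an orthonormal eigenbasis. For $0\neq f\in U$, formula \eqref{rayleigh} and $\mu_{k+1}>\mu_k$ give
\[
\alpha_1<R_{k+1}(f)\leq R_k(f)\leq\nu_i^{(k)} .
\]
The second inequality is strict unless $f$ is constant. The third is strict unless $f$ is an eigenvector of $T_k$, in which case $f$ has degree $k\geq1$. Hence $R_{k+1}(f)<\nu_i^{(k)}$ in every case. Now $U$ is an $i$-dimensional subspace of $\cP_{k+1}$, and $R_{k+1}>\alpha_1$ on all of $\cP_{k+1}\setminus\{0\}$. So \eqref{minmax}, applied to $T_{k+1}$, yields
\begin{equation}
\alpha_1<\nu_i^{(k+1)}<\nu_i^{(k)},\qquad i=1,\dots,k+1.
\label{left}
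\end{equation}

The substitution $x\mapsto-x$ turns \eqref{lame} into the equation with singular points $-\alpha_3<-\alpha_2<-\alpha_1$ and parameters $\rho_3,\rho_2,\rho_1$. The operator of the new equation sends $f(-x)$ to $-(T_kf)(-x)$, so its $i$th eigenvalue is $-\nu_{k+2-i}^{(k)}$. For that equation, \eqref{left} with $k+2-i$ in place of $i$ says that
\begin{equation}
\nu_i^{(k)}<\nu_{i+1}^{(k+1)}<\alpha_3,\qquad i=1,\dots,k+1.
\label{right}
\end{equation}
Together, \eqref{left} and \eqref{right} form the asserted chain. In particular, the $k+1$ eigenvalues of $T_k$ are distinct.
\end{proof}

\section{The spectral polynomials are not orthogonal}

The proof of Theorem \ref{main} is complete, and nothing below is needed for it. As in \cite{BMV}, we use two traces to find the limits of the coefficients in a supposed three-term recurrence. We then show that these limits would confine the zeros to an interval that is too short. The confinement is the easy part of a classical theorem of Blumenthal (see \cite{Ne}), and we include its proof.

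After a translation we may take $\alpha_2=0$. Put $\sigma=\alpha_1+\alpha_3$ and $\tau=\alpha_1\alpha_3<0$, and let $s_m(k)$ be the trace of $T_k^m$ on $\cP_k$. Part (b) of the next lemma is a form of \cite[Lemma 3.1]{BMV}.

\begin{lemma}\label{limits}
As $k\to\infty$,
\begin{enumerate}
\item[(a)] $\nu_i^{(k)}\to\alpha_1$ and $\nu_{k+2-i}^{(k)}\to\alpha_3$ for each fixed $i$;
\item[(b)] $s_1(k)-s_1(k-1)\to\sigma/3$ and $s_2(k)-s_2(k-1)\to\sigma^2/5-4\tau/15$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $0<\varepsilon<\alpha_2-\alpha_1$, and choose $i$ nonzero continuous functions with disjoint supports in $(\alpha_1,\alpha_1+\varepsilon)$. On their span, $\langle xf,f\rangle\leq(\alpha_1+\varepsilon)\langle f,f\rangle$. Approximating them uniformly on $[\alpha_1,\alpha_2]$ by polynomials, we obtain an $i$-dimensional space $U$ of polynomials on which $\langle xf,f\rangle\leq(\alpha_1+2\varepsilon)\langle f,f\rangle$. As $U$ is finite-dimensional, $\int J|f'|^2\leq C\langle f,f\rangle$ on $U$ for some $C$. Once $U\subset\cP_k$, \eqref{minmax} and \eqref{rayleigh} give
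\[
\alpha_1<\nu_i^{(k)}\leq\alpha_1+2\varepsilon+C/\mu_k .
\]
This proves the first limit, and the second follows by reflection.

(b) Since $A=x^3-\sigma x^2+\tau x$, we have $Lx^j=\mu_jx^{j+1}-d_jx^j+e_jx^{j-1}$, where $d_j=\sigma j^2+O(j)$ and $e_j=\tau j^2+O(j)$ are polynomials in $j$. So $T_k$ is tridiagonal in the monomial basis, and
\[
s_1(k)=\sum_{j=0}^k\frac{d_j}{\mu_k},\qquad
s_2(k)=\sum_{j=0}^k\frac{d_j^2}{\mu_k^2}-2\sum_{j=1}^k\Bigl(1-\frac{\mu_{j-1}}{\mu_k}\Bigr)\frac{e_j}{\mu_k}.
\]
Both are rational functions of $k$, with
\[
\frac{s_1(k)}k\to\frac\sigma3,\qquad \frac{s_2(k)}k\to\frac{\sigma^2}5-2\tau\Bigl(\frac13-\frac15\Bigr).
\]
A rational function $s$ with $s(k)/k\to c$ has the form $ck+c'+O(1/k)$, so $s(k)-s(k-1)\to c$.
\end{proof}

\begin{theo}
No positive measure on $\R$ has the polynomials \eqref{spectral} as its monic orthogonal polynomials of degrees $2,3,\dots$.
\end{theo}

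\begin{proof}
Monic orthogonal polynomials satisfy $p_n=(x-a_n)p_{n-1}-b_np_{n-2}$ with $a_n\in\R$ and $b_n>0$ \cite[\S3.2]{Sz}. Thus $p_n$ would be the characteristic polynomial of the symmetric tridiagonal matrix $H_n$ with diagonal $a_1,\dots,a_n$ and off-diagonal $\sqrt{b_2},\dots,\sqrt{b_n}$. Then $H_{k+1}$ and $T_k$ have the same eigenvalues. Since
\[
\tr H_n-\tr H_{n-1}=a_n,\qquad \tr H_n^2-\tr H_{n-1}^2=a_n^2+2b_n,
\]
Lemma \ref{limits}(b) shows that $a_n\to a=\sigma/3$ and
\[
b_n\to b=\frac2{45}(\sigma^2-3\tau)=\frac2{45}\bigl((\alpha_3-\alpha_1)^2+\tau\bigr)<\frac1{16}(\alpha_3-\alpha_1)^2 .
\]
Choose $r$ with $2\sqrt b<r<(\alpha_3-\alpha_1)/2$, and then $N$ such that $|a_n-a|+\sqrt{b_n}+\sqrt{b_{n+1}}\leq r$ for all $n>N$.

For $k\geq N$, delete the first $N$ rows and columns of $H_{k+1}$. By the row sum bound, the remaining matrix has its eigenvalues in $[a-r,a+r]$. By Cauchy's interlacing theorem \cite[\S4.3]{HJ}, its smallest eigenvalue is at most the $(N+1)$st smallest eigenvalue of $H_{k+1}$, and its largest is at least the $(N+1)$st largest. Therefore
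\[
\nu_{N+1}^{(k)}\geq a-r,\qquad \nu_{k+1-N}^{(k)}\leq a+r .
\]
Letting $k\to\infty$ and using Lemma \ref{limits}(a), we get $\alpha_3-\alpha_1\leq2r$, contrary to the choice of $r$.
\end{proof}

\section{Remarks}

The argument of \S2 applies equally to the accessory parameters $q_i^{(k)}=\mu_k(\nu_i^{(k)}-\alpha_2)$. They are the eigenvalues of $\mu_k(T_k-\alpha_2)$, whose quadratic form
\[
\int_{\alpha_1}^{\alpha_2}J\,|f'|^2\,dx-\mu_k\int_{\alpha_1}^{\alpha_2}(\alpha_2-x)\,|f|^2w\,dx
\]
is strictly decreasing in $k$ for every $f\neq0$. The min--max principle and reflection give $q_i^{(k+1)}<q_i^{(k)}<q_{i+1}^{(k+1)}$. Bourget and McMillen \cite[Lemma 2]{BM} obtained equivalent inequalities by counting zeros of Stieltjes polynomials.

Our proof depends on the operator being of second order and on there being a single spectral parameter. It does not recover the theorems of \cite{Br} on operators of higher order or on Van Vleck polynomials of higher degree.

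\end{document}
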